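# Exact Scaling Laws for the Fragments of Colliding Discs and Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fragment statistics of a cell model of brittle impact in which kinetic energy competes with the energy of cracks. The results hold in $D=2$ and $3$ dimensions, for bodies of unequal size, and for every stable crack pattern. If the strain rate decays as $r^{-k}$ away from the contact, the fragment masses follow a power law with exponent $\mu=2-3/(2k)$. An incompressible impact gives $\mu=3/2$ for discs and $13/8$ for spheres. The upper mass cutoff decreases as the power $D/3$ of the specific energy. The width of the velocity distribution is independent of the radius and grows with impact speed with the anomalous exponent $\beta=1-D(2-\mu)/3$. These laws agree, within the quoted errors, with the transverse velocity exponents found numerically for colliding discs.

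## 1 Introduction

Brittle bodies that break in a collision leave debris with a broad range of masses and velocities. Experiments on many materials give a power law $F(m)\sim m^{-\mu}$ for the masses, with an exponent that depends mainly on the shape of the body [1].

Kun and Herrmann [2] simulated the collision of two equal discs built from unbreakable polygons. They found $\mu=1.75\pm0.05$ at their highest speed, and a largest fragment that decreases as the power $0.68$ of the specific energy. The debris left in jets, and the widths of its velocity components scaled anomalously with radius and impact speed, $\sigma_i\sim R^{\alpha_i}v^{\beta_i}$. Transverse to the impact they measured $\alpha_y=0\pm0.02$ and $\beta_y=0.85\pm0.05$. Later simulations located a transition from damage to fragmentation [3] and gave $\mu\approx1.9$ in three dimensions [4,5].

Several theories address the mass exponent. The branching and merging of cracks suggests $\mu=(2D-1)/D$ [6], and cracks performing random walks give $3/2$ in the plane [7]. Other approaches rest on critical scaling [8] or on maximal randomness under a conservation law [9]. All of these start from statistical or scaling hypotheses about the fragments. We know of no derivation of the anomalous velocity exponents.

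A mechanical approach is due to Grady [10], who minimized the sum of the surface energy and the kinetic energy of each fragment about its centre of mass. For equal fragments at uniform strain rate $\dot\varepsilon$ he obtained a size proportional to $\dot\varepsilon^{-2/3}$. The idea of applying such a size law point by point in a nonuniform impact is also well established [11,12]. There, however, the local size law is an input.

In this paper we apply Grady's energy to a solid made of cells, with no assumption on the number, size or shape of the fragments. We prove that his law holds locally in every stable crack pattern. From it we obtain the velocity distribution, the mass distribution and the largest fragment, up to constant factors. In particular, the velocity exponent turns out to be fixed by the mass exponent. The treatment includes three dimensions and unequal bodies, both left open in Ref. [2]. It concerns the primary break-up, not the molecular dynamics of Ref. [2], and it does not explain the jets.

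## 2 Description of the model

The model has three ingredients: the cells, the kick delivered by the collision, and the breaking rule. Each of the two bodies is treated in its own rest frame before the impact, so their radii may differ.

**The cells.** The body is the disc or ball $\Omega=\{|x|^2<2Rx_1\}$, of density $\rho$ and mass $M_{tot}$. The impact point is the origin and $r=|x|$. We tile $\Omega$ with unbreakable convex cells of diameter at most $\ell$ and volume $\omega_i\ge\ell^D/K$, for instance Voronoi cells. Here $K$ is a fixed constant. The centroid of cell $i$ is $x_i$. The face between cells $i$ and $j$ has area $S_{ij}$ and fracture energy $\Gamma_{ij}\in[\Gamma,K\Gamma]$ per unit area. The disorder is otherwise arbitrary.

**The kick.** The collision imparts a velocity field $u(x)$, whose average over cell $i$ is $u_i$. We consider impacts localized in a contact zone of size $a$, with velocity scale $U$ and strain rate of order

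$$g(r)=\frac Ua\Big(\frac ar\Big)^k,\qquad k>1+\frac D2 .\tag{1}$$

Precisely, we assume:

- **(A1)** $|\nabla^j u|\le K r^{1-j}g(r)$ for $r\ge a$ and $j=0,1,2$.
- **(A2)** All singular values of $\nabla u$ are at least $g(r)/K$ on a set $\mathcal C$ that contains the cone $\{x\in\Omega:\ r\ge a,\ x_1\ge r/4\}$.
- **(A3)** $\int_\Omega|u|^2\le KU^2a^D$.

Every such $k$ is realized, for example by $u=Ua^{k-1}(x+ae_1)/|x+ae_1|^k$.

A sudden normal impulse on an incompressible body gives $k=D+1$. In that case $u=-\nabla\Pi/\rho$, where the pressure impulse $\Pi$ is harmonic [13]. Let its boundary values be nonnegative, with integral $J$, and vanish outside $r\le a_0$. The Poisson kernel of a boundary point $\xi$ with inward normal $n$ is

$$\frac{2n\cdot(x-\xi)-|x-\xi|^2/R}{2\pi(D-1)\,|x-\xi|^D}.$$

For $r\ge2a_0$, moving $\xi$ from the contact to the origin changes the $j$-th derivatives of this kernel by $O(a_0r^{-D-j})$. Up to such errors multiplied by $J$,

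$$\Pi=\frac{J}{2\pi(D-1)}\Big(\frac{2x_1}{r^D}-\frac{r^{2-D}}{R}\Big).\tag{2}$$

For $D=2$ both singular values of the Hessian of (2) equal $2J/(\pi r^3)$. For $D=3$ put $\cos\varphi=x_1/r$ and $\chi=6\cos\varphi-r/R\ge4\cos\varphi$. In the spherical frame the Hessian is

$$\frac{J}{4\pi r^4}\begin{pmatrix}2\chi&6\sin\varphi&0\\6\sin\varphi&-\chi&0\\0&0&-\chi\end{pmatrix}.$$

This matrix is bounded, and its determinant $\chi(2\chi^2+36\sin^2\varphi)$ is at least $32$ in the cone.

Hence (A1) and (A2) hold with $U=J/(\rho a^D)$ and $a$ a large fixed multiple of $a_0$, whatever the contact profile. For discs, $\mathcal C$ is the whole region $r\ge a$. By Dirichlet's principle, (A3) holds for any profile whose slope is $O(\rho U)$.

When we vary the impact speed $v$ or the radius, we keep $a$ fixed and take $U$ proportional to the normal relative velocity. The impact parameter $b$ then enters only through the factor $\sqrt{1-b^2/(R_A+R_B)^2}$ in $U$.

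**The breaking rule.** A state assigns a final velocity $v_i$ to each cell. A face is broken if its two cells have different velocities. The fragments are the clusters connected by unbroken faces, and $v_A$ denotes the velocity of fragment $A$. The energy of a state is

$$H=\frac\rho2\sum_i\omega_i|v_i-u_i|^2+\sum_{\text{broken }ij}\Gamma_{ij}S_{ij}.\tag{3}$$

We call a state *stable* if no set of cells can lower $H$ by adopting a common velocity. These changes are the expansion moves of Ref. [14]. Minimizers of $H$ exist and are stable, but we allow all stable states.

In a stable state $v_A$ is the mean of $u$ over $A$, since otherwise adopting that mean would lower $H$. Thus momentum is conserved, and the first term of (3) is Grady's local kinetic energy.

## 3 Results

Put $\lambda=\rho/(2\Gamma)$ and define

$$s(r)=\big(\lambda g(r)^2\big)^{-1/3}=s_*\Big(\frac rR\Big)^{\theta},\qquad \theta=\frac{2k}3>1,\qquad h(r)=\max\{\ell,s(r)\}.\tag{4}$$

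Constants $c$ and $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K$ and $k$. We study the fragmented regime

$$\ell\le a\le\epsilon R,\qquad s_*\le\epsilon R.\tag{5}$$

The small constant $\epsilon$ and a large constant $L$, with $\epsilon L\le1/2$, are fixed in Section 3.1. All statements hold for every stable state.

### 3.1 Fragmentation process

The main difficulty is to exclude fine dust and thin filaments in regions that are only weakly strained. Equation (3) is a discrete form of the piecewise constant Mumford–Shah functional, whose continuum minimizers have locally finitely many regions [15]. The next lemma is a quantitative counterpart for stable states, uniform in the cell size. Its last step is the classical elimination argument [15], in the form of a De Giorgi iteration.

**Lemma 1.** *Let $\ell\le h\le R/8$ and fix a cell $i_0$. Let $B_t$ be the set of cells centred within distance $th$ of $x_{i_0}$. Suppose that $|u_i-w_0|^2\le C/(\lambda h)$ on $B_3$ for some vector $w_0$. Then $|v_{i_0}-w_0|^2\lesssim1/(\lambda h)$, and the fragment containing $i_0$ has volume $\gtrsim h^D$ in $B_{1/2}$.*

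*Proof.* Measure lengths in units of $h$, velocities in $(\lambda h)^{-1/2}$ and energies in $\Gamma h^{D-1}$, and shift $w_0$ to zero. Then the factor $\rho/2$ in (3) becomes $1$, $1\le\Gamma_{ij}\le K$, and $|u_i|\le C$ on $B_3$.

For a union $X$ of fragments and $t\le3$, define:

- $y_X(t)$, the volume of $X\cap B_t$;
- $z_X(t)$, the area of the faces between $X\cap B_t$ and cells outside $B_t$;
- $I_X(t)$, the area of the broken faces inside $X\cap B_t$;
- $I_{X,A}(t)$, the area of the faces between $X\cap B_t$ and $A\cap B_t$, for a fragment $A$ not in $X$.

A given face contributes to $z_X$ only during an interval of $t$ of length at most $2\ell$. By convexity, the surface of cell $i$ is at most $C\omega_i/\ell$. Therefore

$$\int_{t-\delta}^{t}z_X(\tau)\,d\tau\le C\,y_X(t).\tag{6}$$

Now let $X\cap B_t$ adopt the velocity $0$, or the velocity $v_A$. Its faces towards the rest of $B_t$ are already broken, so only those counted in $z_X$ can be newly broken. Stability under the two moves gives

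$$\sum_{i\in X\cap B_t}\omega_i|v_i-u_i|^2+I_X\le C(y_X+z_X),\tag{7}$$

$$I_{X,A}\le C\big[(1+|v_A|^2)\,y_X+z_X\big].\tag{8}$$

We also use the relative isoperimetric inequality in a ball. A set $E\subset\Omega$ with $|E|\le|\Omega|/2$ has boundary area at least $c|E|^{1-1/D}$ inside $\Omega$. It applies to all subsets of $B_3$, because $h\le R/8$.

*Step 1: fast fragments have little volume.* Let $F_Q$ be the union of the fragments with $|v_A|^2>Q$. For large $Q$, (7) gives $Qy_{F_Q}\le Cz_{F_Q}$. By (6),

$$\delta Q\,y_{F_Q}(t-\delta)\le Cy_{F_Q}(t).$$

Applying this $96$ times with $\delta=1/96$ gives

$$y_{F_Q}(2)\le CQ^{-96}.\tag{9}$$

After enlarging $C$, this holds for all $Q\ge1$.

*Step 2: a few fragments fill almost everything.* Let $f_t(n)$ be the volume left in $B_t$ after removing the $n$ fragments that have the largest volume in $B_t$. We show by induction that

$$f_{2-p/4}(n)\le Cn^{-p}\quad(n\ge1),\qquad p=0,\tfrac15,\tfrac25,\dots,4.\tag{10}$$

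The case $p=0$ is trivial. Assume (10) for some $p<4$ and put $t=2-p/4$. Order the fragments $A_1,A_2,\dots$ by decreasing volume in $B_t$, and take $n\ge2$. Each $A_j$ with $j>n$ has volume at most $2f_t(\lfloor n/2\rfloor)/n\le Cn^{-p-1}$ in $B_t$. Set

$$\eta=\frac{p+1}3,\qquad\gamma=\min\Big\{1,\ \eta-\frac1{12}\Big\},\qquad n'=\lceil n^\gamma\rceil\le n,\qquad Q=n^{1/24},$$

$$X=\bigcup_{j>n}A_j,\qquad W=F_Q\cup\bigcup_{j>n'}A_j\supset X .$$

For $\tau\le t$, apply the isoperimetric inequality to each $A_j\cap B_\tau$ with $j>n$. Since $D\le3$, its volume is at most $Cn^{-\eta}$ times its boundary area. Summing over $j$ gives, at radius $\tau$,

$$y_X\le Cn^{-\eta}\Big[2I_W+\sum_{A\not\subset W}I_{X,A}+z_X\Big]\le Cn^{-\eta}\big[y_W+z_W+n'Q\,y_X+n'z_X\big].$$

The second inequality uses (7) and (8): at most $n'$ fragments lie outside $W$, and each has $|v_A|^2\le Q$.

By (9) and (10), $y_W(t)\le Cn^{-\gamma p}$. Also $n^{-\eta}n'Q\le2n^{-1/24}$. Integrating over an interval of length $\delta=1/1920$ and using (6), we get

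$$y_X(\tau-\delta)\le C\big[n^{-\eta-\gamma p}+n^{-1/24}y_X(\tau)\big].$$

After $96$ iterations,

$$f_{t-1/20}(n)\le y_X(t-\tfrac1{20})\le C\big(n^{-\eta-\gamma p}+n^{-4}\big).$$

The gain $\eta+\gamma p-p$ equals $\eta$ if $\gamma=1$, and $(4p^2-5p+4)/12$ otherwise. Both exceed $1/5$, which proves (10).

*Step 3: elimination.* Let $t\in\{1,\frac12\}$ and $Q\ge1$. Suppose that $B_t\setminus X$ meets at most $n$ fragments, all with $|v_A|^2\le Q$. The isoperimetric inequality for $X\cap B_\tau$ and (8) give $y_X^{1-1/D}\le Cn(Qy_X+z_X)$. By (6), the volumes $Y_j=y_X(t/2+2^{-j-1}t)$ satisfy

$$Y_{j+1}\le\big(C\,2^j\,nQ\,Y_j\big)^{D/(D-1)}.$$

If $Y_0\le c(nQ)^{-D}$ with $c$ small enough, induction gives $Y_j\le2^{-Dj}Y_0$. Thus

$$y_X(t)\le c(nQ)^{-D}\quad\Longrightarrow\quad y_X(t/2)=0.\tag{11}$$

Take $t=1$ and $Q=n^{1/6}$. Let $X$ consist of $F_Q$ together with all but the $n$ largest fragments in $B_1$. By (9) and (10), $y_X(1)\le Cn^{-4}$, whereas the threshold in (11) is at least $cn^{-7/2}$. For a large constant $n=n_0$, therefore, $B_{1/2}$ meets at most $n_0$ fragments, all with $|v_A|^2\le n_0^{1/6}$. This proves the velocity bound.

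Finally, take $t=1/2$ and let $X$ be the fragment containing $i_0$. Since $y_X(1/4)>0$, (11) forces $y_X(1/2)\ge c$. ∎

**Theorem 1 (local fragment size).** *Let cell $i$ be centred at $r\ge La$. Then*

$$|v_i-u(x_i)|\lesssim g(r)h(r),\tag{12}$$

*and its fragment has volume $\gtrsim h(r)^D$ within distance $2h(r)$ of $x_i$. If $x_i\in\mathcal C$, that fragment also has diameter $\lesssim h(r)$.*

*Proof.* By (4) and (5), $h(r)/r\le\max\{a/r,C\epsilon\}$. We prove the first two claims for all $r\ge16a$, with $\epsilon$ so small that $h\le r/16$ there. Their constants are then independent of $L$ and $\epsilon$.

If $s\ge\ell$, then $h=s$ and $(\lambda h)^{-1/2}=gh$. By (A1), Lemma 1 applies with $w_0=u(x_i)$ and gives both claims.

If $s<\ell$, the cell itself supplies the volume. Letting it adopt the velocity $u_i$ shows that $\lambda\omega_i|v_i-u_i|^2\le C\ell^{D-1}$. Hence $|v_i-u_i|\lesssim(\lambda s)^{-1/2}=gs\le gh$. Since $|u_i-u(x_i)|\lesssim g\ell$, (12) follows.

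Now let $x_i\in\mathcal C$ and $r\ge La\ge32a$. By (A1), (A2) and Taylor's formula, there is a constant $c_1\le1/2$ such that

$$|u(x)-u(x_i)|\ge\frac{g(r)}{2K}|x-x_i|\qquad\text{for }|x-x_i|\le c_1r.$$

If a cell $j$ of the same fragment is centred in this ball, then $v_j=v_i$, so (12) gives $|x_j-x_i|\le C_1h$. Choose $L$ and $\epsilon$ so that $(C_1+2)h<c_1r$. Neighbouring centroids are at most $2h$ apart, and the fragment is connected. Its centroids therefore cannot leave the ball of radius $C_1h$. ∎

The fragments can now be counted shell by shell.

**Lemma 2.** *(a) For $r\ge La$, at most $C(r/h(r))^D$ fragments have a cell centred in $r\le|x|\le2r$.*

*(b) Let $La\le r\le R/2$ and let $e$ be a unit vector. There are two groups, each of $\gtrsim(r/h(r))^D$ fragments of volume $\asymp h(r)^D$, such that $e\cdot v_A$ differs by $\gtrsim rg(r)$ between any member of one group and any member of the other.*

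*Proof.* (a) By Theorem 1, each such fragment has volume $\gtrsim h(r)^D$ inside $|x|\le3r$.

(b) The ball of radius $r/4$ about $x_0=\frac32re_1$ lies in $\mathcal C$. By (A2), $|\nabla(e\cdot u)(x_0)|\gtrsim g(r)$. Moving a small fixed fraction of $r$ along this gradient, in both directions, gives two points at which $e\cdot u$ differs by at least $\kappa rg(r)$. Here $\kappa>0$ is a constant.

Around these points take balls of radius $cr$ in which $e\cdot u$ varies by at most $\kappa rg(r)/8$. Enlarge $L$ and reduce $\epsilon$ until the error (12) is below the same amount and $\ell\le cr/2$. The cells centred in each ball then have total volume $\gtrsim r^D$. By Theorem 1 their fragments have volume $\asymp h(r)^D$, and they form the two groups. ∎

This fixes $L$ and $\epsilon$. Since $\theta>1$, summing part (a) over dyadic shells shows that, for $r\ge La$,

$$\#\{\text{fragments with a cell centred beyond }r\}\lesssim\big(r/s(r)\big)^D.\tag{13}$$

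### 3.2 Scaling of the velocity distribution

As in Ref. [2], each fragment is counted once in the velocity distribution, whatever its mass. Near the contact the solid is reduced to fragments of a few cells. This shattered zone extends to the radius $r_\ell$ at which $s(r_\ell)=\ell$:

$$r_\ell=a\Big(\frac{\rho U^2\ell^3}{2\Gamma a^2}\Big)^{1/(2k)}.\tag{14}$$

**Theorem 2 (velocities).** *Suppose that $a\le r_\ell\le R$. The number of fragments is $N\asymp(r_\ell/\ell)^D$, and the standard deviation of every velocity component is*

$$\sigma\asymp U\Big(\frac a{r_\ell}\Big)^{D/2}\propto R^{\alpha}U^{\beta},\qquad\alpha=0,\quad\beta=1-\frac D{2k}.\tag{15}$$

*With $w_\ell=U(a/r_\ell)^{k-1}$, the fraction of fragments faster than $w$ is*

$$P(|v_A|>w)\asymp(w_\ell/w)^{D/(k-1)}\qquad\text{for }w_\ell\le w\le cU.\tag{16}$$

*Proof.* There are $\lesssim(r_\ell/\ell)^D$ cells centred within $Lr_\ell$, and (13) bounds the number of the remaining fragments by the same amount. Lemma 2(b) at $r=\max\{La,r_\ell/2\}$ gives the matching lower bound on $N$.

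Each $v_A$ is the mean of $u$ over a volume of at least $\ell^D/K$. Jensen's inequality and (A3) give

$$\sum_A|v_A|^2\le K\ell^{-D}\int_\Omega|u|^2\lesssim U^2(a/\ell)^D .$$

Conversely, apply Lemma 2(b) at $r=La$, where $h\asymp\ell$ and $rg\asymp U$. Whatever the mean of $e\cdot v_A$, one of the two groups deviates from it by $\gtrsim U$. That group has $\gtrsim(a/\ell)^D$ members. Thus $N\sigma^2\asymp U^2(a/\ell)^D$, which with (14) is (15).

For the tail, define $r_w$ by $r_wg(r_w)=w$. By (A1) and (12), cells centred at $r\ge La$ have speed $\lesssim rg(r)$. Fragments faster than $w$ therefore lie within $r\lesssim r_w$, and there are $\lesssim(r_w/\ell)^D$ of them.

Now apply Lemma 2(b) at $r=c_2r_w$, with $c_2\le1/2$ a small constant. This radius is admissible when $w_\ell\le w\le cU$, and $h=\ell$ there. If $c_2$ is small enough, one whole group is faster than $w$. The fraction is thus $\asymp(r_w/r_\ell)^D$, which is (16). ∎

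The proof shows where the anomalous exponent comes from. The sum of the squared velocities is dominated by the contact zone and grows as $U^2$. The number of fragments is dominated by the edge of the shattered zone and grows as $U^{D/k}$.

In a central collision neither body has an initial transverse velocity. For bodies of the same material, (15) then also holds for $\sigma_y$ of the combined debris.

### 3.3 The fragment mass distribution

Let $N(>m)$ be the number of fragments heavier than $m$, and put $m_*=\rho s_*^D$.

**Theorem 3 (masses).** *For $\rho h(a)^D\le m\le cm_*$,*

$$N(>m)\asymp\frac{M_{tot}}{m_*}\Big(\frac m{m_*}\Big)^{1-\mu},\qquad\mu=2-\frac3{2k}.\tag{17}$$

*If $\ell\le s_*$, the heaviest fragment with a cell centred in $\mathcal C$ at $r\ge La$ has mass $\asymp m_*$. If moreover $a\le s_*$ and $\mathcal C$ contains the whole region $r\ge a$, the largest of all fragments obeys*

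$$\frac{M_{max}}{M_{tot}}\asymp\Big[\frac{\Gamma}{\rho RU^2}\Big(\frac Ra\Big)^{2k-2}\Big]^{D/3}.\tag{18}$$

*Proof.* Define $r_m$ by $\rho s(r_m)^D=m$. The lower limit on $m$ gives $r_m\ge a$ and $s(r_m)\ge\ell$.

By conservation of mass, at most $C\rho r_m^D/m$ fragments heavier than $m$ have all their cells centred within $Lr_m$. By (13), the same bound holds for the number of fragments that reach further out.

For the lower bound, apply Lemma 2(b) at $r=C_2r_m$. Choose $C_2\ge L$ so large that the fragments it provides are heavier than $m$. The condition $r\le R/2$ holds for $m\le cm_*$. Hence $N(>m)\asymp\rho r_m^D/m$, and substituting $r_m=R(m/m_*)^{1/(D\theta)}$ gives (17).

If $\ell\le s_*$, then $h(r)\lesssim s_*$ everywhere. By Theorem 1, every fragment with a cell centred in $\mathcal C$ at $r\ge La$ has mass $\lesssim m_*$. A cell centred at $r\ge R$ lies in $\mathcal C$, and its fragment has mass $\gtrsim m_*$. Under the last hypotheses, all other fragments lie within $r\le(L+1)a\lesssim s_*$. So $M_{max}\asymp m_*$, which by (4) is (18). ∎

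The specific energy is proportional to $U^2$, so the cutoff $m_*$ decreases as its power $D/3$ for every $k$. For discs under a pressure impulse, (18) covers all fragments. For spheres it covers those that reach the cone beyond $r=La$, a region that includes every point with $r\ge R/2$. At fixed $a$ and $\ell$, the conditions of Theorems 2 and 3 hold together over a range of $U$ whose ratio of endpoints grows without bound with $R$.

Eliminating $k$ between (15) and (17) links the two distributions without any free parameter:

$$\boxed{\ \beta=1-\frac D3\,(2-\mu)\ }\tag{19}$$

**Table 1.** Exponents of the model and the numerical values for colliding discs.

| Exponent | General $k$ | Impulse, $D=2$ | Impulse, $D=3$ | Ref. [2] |
|---|---|---|---|---|
| Mass distribution, $\mu$ | $2-3/(2k)$ | $3/2$ | $13/8$ | $1.75\pm0.05$ |
| Largest fragment | $D/3$ | $2/3$ | $1$ | $0.68$ |
| Width against speed, $\beta$ | $1-D/(2k)$ | $2/3$ | $5/8$ | $\beta_y=0.85\pm0.05$ |
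| Width against radius, $\alpha$ | $0$ | $0$ | $0$ | $\alpha_y=0\pm0.02$ |

Three predictions do not involve $k$, and all three agree with Ref. [2]. The largest fragment exponent is $2/3$, against $0.68$, and $\alpha$ vanishes. Inserting the measured $\mu=1.75\pm0.05$ into (19) gives $\beta=0.83\pm0.03$, against $0.85\pm0.05$.

This agreement should be read with care. The measured values correspond to $k\approx6$, a faster decay than that of the incompressible impulse. The simulations span a narrow range of radii and speeds, and at the lowest speed they gave $\mu=2.1$, outside the range of (17). Their velocity histograms were fitted by Gaussians, whereas (16) is a power law. For spheres, $13/8$ is close to the value $1.63$ reported for gypsum balls [1], but below that of the simulations [4,5].

## 4 Conclusion

We have shown that a single energy rule fixes the local fragment size in a struck disc or sphere. The result is independent of the tessellation, of bounded disorder in the fracture energy, and of which stable pattern is reached. It yields a power law for the masses, the exponent of the largest fragment and an anomalous scaling of the velocities. The velocity and mass exponents, measured separately in Ref. [2], are tied by (19).

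The model has clear limits. It describes one impulse acting on a small contact zone of fixed size. Rotation of the fragments, elastic waves and later collisions are left out, and amplitudes are determined only up to constants. In (15) all velocity components share the same exponents. We therefore obtain neither the jets nor the longitudinal exponents $\alpha_x$ and $\beta_x$ of Ref. [2]. Deriving them requires a further mechanism, such as the secondary collisions in the contact zone discussed there.
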